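\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\X}{\mathfrak X}
\newcommand{\D}{\mathscr D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bK}{\mathbf K}
\newcommand{\bU}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\kk}{k}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\step}[2]{\begin{itemize}\item[$(#1)$]{\itshape #2}\end{itemize}}

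\title{A short proof of the reduction theorem\\ for relatively maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a class of finite groups that is closed under subgroups, quotients and extensions. Guo, Revin and Vdovin proved that factoring out a normal subgroup isomorphic to $A$ never changes the number of conjugacy classes of $\X$-maximal subgroups precisely when the $\X$-maximal subgroups of $A$ are conjugate, and they described all such $A$. Their proof reduces the question to the previously known case of the class of $\pi$-groups by going through the Hall subgroups of all simple groups. We give a short proof of this reduction. Two uniform arguments replace the case analysis for groups of Lie type. One uses minimal parabolic subgroups, and the other uses three subgroups of $\SL_2(q)$, of orders $12$, $24$ and $24$.
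\end{abstract}

\section{Introduction}

\subsection{Relatively maximal subgroups and the reduction theorem}

Apart from algebraic groups, which are printed in boldface, all our groups are finite. We fix a class $\X$ that is {\it complete} in the sense of Wielandt \cite{Wie}: it is nonempty and closed under subgroups, quotients and extensions. We write $\pi=\pi(\X)$ for the set of primes dividing the order of some $\X$-group. Thus $\X$ contains all solvable $\pi$-groups and is contained in the class $\mathfrak G_\pi$ of all $\pi$-groups.

The $\X$-subgroups of $G$ that are maximal under inclusion are called {\it $\X$-maximal}. They form a set $\m_\X(G)$, which splits into $\kk_\X(G)$ conjugacy classes. Unlike Sylow subgroups, they may lose their maximality in a quotient. Wielandt asked which normal subgroups can nevertheless be factored out without loss of information.

\begin{Def}
The {\it reduction $\X$-theorem holds for} $A$ if $\kk_\X(G)=\kk_\X(G/N)$ whenever $N\trianglelefteq G$ and $N\cong A$.
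\end{Def}

The answer was given by Guo, Revin and Vdovin \cite[Theorem~1]{GRV}. As in their paper, ``mod CFSG'' marks a dependence on the classification of finite simple groups.

\begin{Theo}[mod CFSG]\label{T1}
The following properties of a group $A$ are equivalent:
\begin{itemize}
\item[$(i)$] the reduction $\X$-theorem holds for $A$;
\item[$(ii)$] $\kk_\X(A)=1$;
\item[$(iii)$] if $S$ is a composition factor of $A$ and $S\notin\X$, then $(S,\X)$ satisfies one of Revin's Conditions {\rm I--VII} {\rm(}see Appendix{\rm)}.
\end{itemize}
\end{Theo}

Our purpose is to give a much shorter proof of this theorem.

\subsection{$\D_\X$-groups and $\D_\pi$-groups}

Write $G\in\D_\X$ if $\kk_\X(G)=1$. Equivalently, some $\X$-subgroup of $G$ contains a conjugate of every $\X$-subgroup. For $\X=\mathfrak G_\pi$ this is P.~Hall's property $\D_\pi$ \cite{Hall}. That case was settled well before \cite{GRV}: Revin and Vdovin \cite{RV1} showed that $\D_\pi$ depends only on composition factors, and Revin \cite{R2} determined the simple $\D_\pi$-groups. The main result of \cite{GRV} is the following bridge from $\D_\X$ to $\D_\pi$ \cite[Theorem~2]{GRV}.

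\begin{Theo}[mod CFSG]\label{T2}
A simple group $G$ belongs to $\D_\X$ if and only if either $G\in\X$, or $G\in\D_\pi$ and $G$ is not a $\pi$-group.
\end{Theo}

The proof in \cite{GRV} takes the nonsolvable Hall subgroups of simple groups one at a time and finds, for each of them, an $\X$-subgroup that cannot be conjugated into it. It needs the lists of parabolic Hall subgroups, the lists from \cite{RV2} for linear, unitary, symplectic, orthogonal and exceptional groups, tables of maximal subgroups, and results on minimal permutation degrees. Theorem~\ref{T1} is then deduced by means of Wielandt's submaximal subgroups and the reductions in \cite{GR2}. Guo and Revin \cite{GR3} later strengthened the implication $(i)\Rightarrow(ii)$, quoting \cite{GRV} for the converse. We know of no other proof of Theorem~\ref{T1} or~\ref{T2}.

\subsection{The strategy and $\X$-uniform groups}

It is not obvious that $\D_\X$ passes to normal subgroups. We therefore work with a weaker property, which the nonabelian composition factors of a $\D_\X$-group have for elementary reasons (Lemma~\ref{factors}).

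\begin{Def}
A group $G$ is {\it $\X$-uniform} if $\Aut(G)$ is transitive on $\m_\X(G)$ and $|\m_\X(G)|$ is a $\pi'$-number.
\end{Def}

\begin{Theo}[mod CFSG]\label{T3}
Let $G$ be a nonabelian simple $\X$-uniform group. Then either $G\in\X$ or all $\pi$-subgroups of $G$ are solvable.
\end{Theo}

Here is the idea for the main case, where $G$ is of Lie type over $\mathbb F_q$, the characteristic is outside $\pi$, and $2,3\in\pi$. As $|\m_\X(G)|$ is odd, some $H\in\m_\X(G)$ is normalized by a Sylow $2$-subgroup of the group of inner-diagonal automorphisms. This restricts the way $H$ can meet the long root subgroups $\SL_2(q)$. Moving a subgroup of order $12$ into $H$, we find that $q\equiv\pm1\pmod{12}$. A pigeonhole argument then gives a single $\SL_2(q)$ whose intersection with $H$ contains, modulo the center, both $\Alt_4$ and a dihedral group of order $12$. Dickson's theorem forbids this.

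Theorems~\ref{T1} and~\ref{T2} follow quickly from Theorem~\ref{T3} by way of two corollaries, both of which are also obtained in \cite{GRV}.

\begin{Cor}[mod CFSG]\label{C1}
A group belongs to $\D_\X$ if and only if it belongs to $\D_\pi$ and all its $\pi$-subgroups belong to $\X$.
\end{Cor}

\begin{Cor}[mod CFSG]\label{C2}
A group belongs to $\D_\X$ if and only if all its composition factors do.
\end{Cor}

\subsection{Remarks}

\noindent $1^\circ$ Apart from CFSG and standard material, Theorems~\ref{T2} and~\ref{T3} and Corollary~\ref{C1} use only the three earlier facts on Hall subgroups stated in Lemma~\ref{hall}. None of them concerns a group of Lie type with $3\in\pi$ or with characteristic in $\pi$, which is where most of the work in \cite{GRV} lies. Corollary~\ref{C2} and Theorem~\ref{T1} also use the two theorems on $\D_\pi$ mentioned above. All five results are quoted in \cite{GRV} as well, and we do not claim to simplify their proofs. No result of \cite{GRV} or \cite{GR2} is assumed, and submaximal subgroups are not needed.

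\medskip
\noindent $2^\circ$ Two ideas come from \cite{GRV}: testing a Hall subgroup against well-chosen $\X$-subgroups, and building test subgroups inside a product of commuting groups $\SL_2(q)$. There the factors are copies of $\SL_2(5)$, and their product is compared with the known structure of $H$. The commuting family attached to a Sylow $2$-subgroup is due to Aschbacher \cite{Asch1,Asch2}. Lemma~\ref{rigid} is in the spirit of his theory, but we prove it directly.

\section{Preliminaries}

\subsection{Notation}

We follow \cite{Atlas,GLS}. The set of prime divisors of $|G|$ is $\pi(G)$, the $2$-part of an integer $n$ is $n_2$, and $\Dih_n$ is the dihedral group of order $n$. A $\pi$-Hall subgroup is a $\pi$-subgroup of $\pi'$-index. The letter $q$ denotes a power of a prime $p$. For odd $q$, the sign $\eps=\pm1$ is defined by $q\equiv\eps\pmod 4$.

\subsection{Properties of $\D_\X$- and $\D_\pi$-groups}

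The first lemma is well known; compare \cite[Lemma~2]{GR1} and \cite[Proposition~1]{GR2}.

\begin{Lemma}\label{basic}
\begin{itemize}
\item[$(1)$] If $N\trianglelefteq G$ and $G\in\D_\X$, then $G/N\in\D_\X$.
\item[$(2)$] If all members of $\m_\X(G)$ have the same order, they are $\pi$-Hall subgroups of $G$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) It suffices to show that each $\X$-subgroup $K/N$ of $G/N$ is the image of an $\X$-subgroup. Take $L$ minimal with $LN=K$. Then $L\cap N\le\Phi(L)$, so $L\cap N$ is nilpotent and $\pi(L)=\pi(L/\Phi(L))\subseteq\pi$. Hence $L\in\X$.

(2) For $r\in\pi$, a Sylow $r$-subgroup of $G$ lies in some member of $\m_\X(G)$.
\end{proof}

\begin{Lemma}\label{factors}
Every nonabelian composition factor $S$ of a $\D_\X$-group $G$ is $\X$-uniform.
\end{Lemma}

\begin{proof}
By Lemma~\ref{basic}(1), we may assume that $G$ has a normal subgroup $N=S\times\dots\times S$, with $k$ factors. Let $H\in\m_\X(G)$. Every $\X$-subgroup of $N$ has a $G$-conjugate in $H\cap N$, so $\m_\X(N)$ is the $G$-class of $H\cap N$. Its size divides the $\pi'$-number $|G:H|$.

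An $\X$-subgroup of $N$ lies in the product of its projections. So $\m_\X(N)$ consists of the products $U_1\times\dots\times U_k$ with $U_i\in\m_\X(S)$, and $|\m_\X(S)|^k$ is a $\pi'$-number. If $U,V\in\m_\X(S)$, some $g\in G$ conjugates $U\times\dots\times U$ to $V\times\dots\times V$. It maps the first factor of $N$ onto some factor, and this gives an automorphism of $S$ taking $U$ to $V$.
\end{proof}

The next two results are used only in Subsection~\ref{last}.

\begin{Lemma}[{\cite[Theorem~7.7]{RV1}, \cite[Theorem~6.6]{Surv}}]\label{Dext}
A group belongs to $\D_\pi$ if and only if all its composition factors do.
\end{Lemma}

\begin{Lemma}[{\cite[Theorem~3]{R2}, \cite[Theorem~6.9]{Surv}}]\label{Dcrit}
A simple group $S$ that is not a $\pi$-group belongs to $\D_\pi$ if and only if $(S,\X)$ satisfies one of Conditions {\rm I--VII}.
\end{Lemma}

\subsection{On Hall subgroups of symmetric and simple groups}

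\begin{Lemma}\label{hall}
Let $H$ be a proper $\pi$-Hall subgroup of $G$, of even order and with $|\pi(H)|\ge3$.
\begin{itemize}
\item[$(1)$] {\rm(Hall \cite[Theorem~A4]{Hall}, Thompson \cite{Th}.)} If $G=\Sym_n$, then $n$ is prime and $H$ is a point stabilizer.
\item[$(2)$] {\rm(Revin \cite[Theorem~4.1]{R1}.)} If $G$ is a sporadic group or the Tits group, then $(G,H)$ occurs in the following table.
\[
\begin{array}{l|l}
G&H\\ \hline
M_{11}&M_{10}\\
M_{22}&2^4{:}\Alt_6\\
M_{23}&2^4{:}\Alt_6,\quad 2^4{:}(3\times\Alt_5){:}2,\quad 2^4{:}\Alt_7,\quad \PSL_3(4){:}2,\quad M_{22}\\
M_{24}&2^6{:}3.\Sym_6\\
J_1&2\times\Alt_5,\quad 2^3{:}7{:}3\\
J_4&2^{11}{:}(2^6{:}3.\Sym_6)
\end{array}
\]
\item[$(3)$] {\rm(Revin, Vdovin \cite[Lemma~5.1 and Theorem~5.2]{RV1}.)} If $G$ is a simple group of Lie type in characteristic $p$ and $3,p\notin\pi$, then $H$ has a normal $2$-complement.
\end{itemize}
\end{Lemma}

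\subsection{Some subgroups of groups of Lie type}\label{lie}

Let $G$ be a simple group of Lie type in characteristic $p$, other than the Tits group. Take its $(B,N)$-pair, with $B=UT$, $U=O_p(B)$ and $T=B\cap N$. Let $I$ index the simple reflections $s_i$, and let $P_J\ge B$ be the parabolic subgroup of type $J\subseteq I$. Thus $P_\varnothing=B$ and $P_I=G$. Put $P_i=P_{\{i\}}$. The following facts are standard, the first being a form of Tits' lemma.

\begin{Lemma}\label{parabolic}
\begin{itemize}
\item[$(1)$] If $U\le H\le G$, then $N_G(O^{p'}(H))=P_J$ for some $J$, and $O^{p'}(P_J)\le H\le P_J$.
\item[$(2)$] Every Sylow $p$-subgroup of $G$ containing $O_p(P_i)$ lies in $P_i$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write an element $g\in G$ as $unu'$, with $u,u'\in U$ and $n\in N$.

(1) The group $\langle U,U^g\rangle=\langle U,U^n\rangle$ is normalized by $T$. Hence so is $H_0=\langle U^g\mid g\in H\rangle=O^{p'}(H)$. By the Frattini argument, $N_G(H_0)=H_0T$. This group contains $B$, so it is some $P_J$, and $O^{p'}(P_J)=H_0$.

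(2) If $O_p(P_i)\le U^g$, then $O_p(P_i)\le U^n$. The group $O_p(P_i)$ contains all positive root subgroups except the $i$th simple one. So the image of $n$ in the Weyl group is $1$ or $s_i$, and $g\in P_i$.
\end{proof}

\begin{Lemma}\label{dickson}
Let $p\ge5$, and let $Y$ be a $p'$-subgroup of $\PSL_2(q)$.
\begin{itemize}
\item[$(1)$] $\PSL_2(q)$ contains $\Sym_3$ and $\Alt_4$. It contains $\Dih_{12}$ if $3\mid q-\eps$.
\item[$(2)$] If $Y$ contains $\Sym_3$ and is normalized by a cyclic subgroup $C\le\PGL_2(q)$ of order $(q-\eps)_2$, then $3\mid q-\eps$.
\item[$(3)$] $Y$ does not contain both $\Alt_4$ and $\Dih_{12}$.
\end{itemize}
\end{Lemma}

\begin{proof}
We use Dickson's description of subgroups \cite[II.8]{Hup}. The group $\PSL_2(q)$ contains $\Alt_4$ and $\Dih_{q\pm1}$. A $p'$-subgroup of $\PGL_2(q)$ is cyclic, dihedral, $\Alt_4$, $\Sym_4$ or $\Alt_5$, and the order of each of its elements divides $q-1$ or $q+1$. This gives (1) and (3).

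The Sylow $2$-subgroups of $\PSL_2(q)$ are noncyclic of order $(q-\eps)_2$, so in (2) we have $C\not\le\PSL_2(q)$. Thus the $p'$-group $YC$ has a subgroup of index $2$ containing $\Sym_3$, which forces $YC$ to be dihedral. It has elements of orders $3$ and $4$, hence one of order $12$. As $4\nmid q+\eps$, we get $12\mid q-\eps$.
\end{proof}

For the rest of this section, $\bG$ is a simple algebraic group of adjoint type over $\overline{\mathbb F}_p$, with $p$ odd. For a root $\alpha$ relative to a maximal torus, put $\bK_\alpha=\langle\bU_\alpha,\bU_{-\alpha}\rangle$, where $\bU_{\pm\alpha}$ are the root subgroups. Such a subgroup is {\it fundamental} if $\alpha$ is long (all roots count as long when there is only one length). If $\alpha$ is long and $\beta\ne\pm\alpha$ is a root, then
\begin{equation}\label{long}
\langle\beta,\alpha^\vee\rangle\in\{0,1,-1\},\qquad\text{and}\qquad
[\bU_\beta,\bK_\alpha]=1\ \text{ when }\beta\perp\alpha.
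\end{equation}
The second assertion holds because the vectors $i\beta\pm j\alpha$ with $i,j\ge1$ are too long to be roots. In rank at least $2$ the value $1$ occurs in \eqref{long}, so $\alpha^\vee(-1)\ne1$ and $\bK_\alpha\cong\SL_2$.

\begin{Lemma}\label{rigid}
Let $\bG$ have rank at least $2$, let $\bK$ be a fundamental subgroup, and let $\bT$ be a maximal torus. If an element $v\in\bK$ of order $4$ normalizes $\bT$, then $\bK=\bK_\alpha$ for a long root $\alpha$ relative to $\bT$.
\end{Lemma}

\begin{proof}
Relative to a suitable maximal torus $\bT_0$, we have $\bK=\bK_\gamma$ and $v=\gamma^\vee(\sqrt{-1})$. By \eqref{long}, the eigenvalue $-1$ of $v$ on $\Lie(\bG)$ has multiplicity $2$. Let $\Sigma$ be the root system of $\bT$ and $w$ the image of $v$ in its Weyl group. The root spaces along a $\langle w\rangle$-orbit of length $4$ span a regular $\langle v\rangle$-module, in which $-1$ is an eigenvalue. Hence {\it at most two orbits on $\Sigma$ have length $4$}.

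Suppose $w^2\ne1$, and let $V_+$ and $V_-$ be the eigenspaces of $w^2$ on $\mathbb R\Sigma$ for $1$ and $-1$. Each root outside $V_+$ has an orbit of length $4$. An involution in a Weyl group is a product of reflections in orthogonal roots \cite[Lemma~5]{CarW}, so $V_-$ contains a root $\beta$. If $V_+\ne0$, the irreducibility of $\Sigma$ gives a root $\delta\notin V_+\cup V_-$. No power of $w$ sends $\delta$ to $-\delta$, as that would imply $w^2\delta=\pm\delta$. Then $\beta$, $\delta$ and $-\delta$ lie in three different orbits of length $4$, which is impossible.

So $w^2=-1$. Then $|\Sigma|\in\{4,8\}$, whence $\Sigma=B_2$. Now $v$ fixes no nonzero vector of $\Lie(\bT)$, so its fixed space on $\Lie(\bG)$ has dimension $2$, one for each orbit. But $v$ centralizes $\Lie(\bT_0)$ and the root spaces of the two roots orthogonal to $\gamma$, a contradiction.

Thus $v^2\in\bT$, and $\bT$ and $\bT_0$ are maximal tori of $\mathbf C=C_{\bG}(v^2)^\circ$. By \eqref{long}, $\mathbf C$ is generated by $\bT_0$, $\bK$ and the $\bT_0$-root subgroups for the roots orthogonal to $\gamma$, and so $\bK\trianglelefteq\mathbf C$. Conjugating $\bT_0$ to $\bT$ inside $\mathbf C$ completes the proof.
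\end{proof}

Part (1) of the next lemma is well known (see \cite{EM}, for example). We include the short calculation.

\begin{Lemma}\label{torus}
Let $F$ be the Frobenius endomorphism of an $\mathbb F_q$-structure on $\bG$. There is an $F$-stable maximal torus $\bT$ such that
\begin{itemize}
\item[$(1)$] $N_{\bG^F}(\bT)$ has odd index in $\bG^F$;
\item[$(2)$] $|\alpha(\bT^F)|=q-\eps$ for each root $\alpha$ of $\bT$ such that $\bK_\alpha$ is $F$-stable.
\end{itemize}
\end{Lemma}

\begin{proof}
Take a maximally split torus, and twist it by the longest element of the Weyl group $W$ if $\eps=-1$. On the character group of the resulting torus $\bT$, the map $F$ acts as $x\sigma$, where $x=\eps q\equiv1\pmod4$ and $\sigma$ permutes a system of simple roots.

(1) Let $d_j$ be the degrees of basic invariants of $W$, chosen to be eigenvectors of $\sigma$ with eigenvalues $\eta_j$. The standard order formulas (\cite[Chapter~14]{Car1}, \cite[\S\S2.9, 3.3]{Car2}) give
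\[
|\bG^F|_{p'}=\pm\prod_j(x^{d_j}-\eta_j),\qquad |\bT^F|=\pm\prod_j(x-\eta_j),
\]
\[
|N_{\bG^F}(\bT):\bT^F|=|C_W(\sigma)|=\prod_{\eta_j=1}d_j.
\]
We have $(x^d-1)_2=d_2(x-1)_2$ and $(x^d+1)_2=(x+1)_2$ for every $d\ge1$. Values $\eta_j\ne\pm1$ occur only for ${}^3D_4$, where they contribute the odd factors $x^8+x^4+1$ and $x^2+x+1$. This proves (1).

(2) Here $\sigma\alpha=\pm\alpha$, and $\sigma$ preserves positivity, so $\sigma\alpha=\alpha$. Thus $\alpha(F(t))=\alpha(t)^x$ for $t\in\bT$. Since $\bG$ is adjoint, $\alpha$ belongs to a basis of the character group, and so $\ker\alpha$ is connected. By the Lang--Steinberg theorem, $\alpha(\bT^F)=\{\lambda\in\overline{\mathbb F}_p^{\,\times}\mid\lambda^x=\lambda\}$, a group of order $|x-1|=q-\eps$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

\subsection{General remarks}

Suppose that $G\notin\X$ is a nonabelian simple $\X$-uniform group with a nonsolvable $\pi$-subgroup. Let $H$ be any member of $\m_\X(G)$. Transitivity and Lemma~\ref{basic}(2) give the first step.

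\step{i}{$H$ is a proper $\pi$-Hall subgroup of $G$, and each solvable $\pi$-subgroup of $G$ is mapped into $H$ by some automorphism of $G$.}

\step{ii}{$|H|$ is even and $|\pi(H)|\ge3$. Moreover, $H$ has neither a normal $2$-complement nor a normal Sylow $2$-subgroup.}

Let $M$ be a simple quotient of a minimal nonsolvable $\pi$-subgroup of $G$. Then $M$ is nonabelian, and by $(i)$ its proper subgroups are isomorphic to sections of $H$. By the theorems of Feit--Thompson and Burnside, $|M|$ is even and $|\pi(M)|\ge3$. By the normal complement theorem of Frobenius, some proper subgroup of $M$ has no normal $2$-complement. By the Baer--Suzuki theorem, $M$ contains $\Dih_{2r}$ for an odd prime $r$. This proves $(ii)$.

In particular $2\in\pi$, and we obtain

\step{iii}{$|\m_\X(G)|$ is odd. Hence each $2$-subgroup of $\Aut(G)$ normalizes a member of $\m_\X(G)$.}

\subsection{Alternating groups}

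\step{iv}{$G$ is not alternating.}

Let $G=\Alt_n$. By $(iii)$, we may assume that a Sylow $2$-subgroup $\widehat S$ of $\Sym_n$ normalizes $H$. Then $H\widehat S$ is a proper $\pi$-Hall subgroup of $\Sym_n$. By Lemma~\ref{hall}(1), $n$ is odd, $3\in\pi$, and $H$ fixes a point. The solvable $\pi$-group
\[
(\Sym_3\times\Sym_2\times\dots\times\Sym_2)\cap\Alt_n,
\]
with $(n-3)/2$ factors $\Sym_2$, fixes no point. As $\Aut(G)=\Sym_n$, this contradicts $(i)$.

\subsection{Sporadic groups and the Tits group}

\step{v}{$G$ is neither sporadic nor the Tits group.}

We use Lemma~\ref{hall}(2) and \cite{Atlas}. The case $H=2^3{:}7{:}3$ contradicts $(ii)$. If $H=M_{10}$, then $G$ has a $\pi$-element of order $6$ and $H$ has none. If $H$ is $\PSL_3(4){:}2$, $M_{22}$ or $2\times\Alt_5$, the same is true for order $15$. These cases contradict $(i)$.

In every other case $G\ge M_{22}\ge\PSL_3(4)\ge3^2{:}Q_8$. The Frobenius group $3^2{:}Q_8$ has no nontrivial normal $2$-subgroup, so by $(i)$ it embeds in $H/O_2(H)$. But the Sylow $2$-subgroups of $H/O_2(H)$ are $\Dih_8$ or $\Dih_8\times2$, and they do not contain $Q_8$.

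\subsection{Groups of Lie type of characteristic $p\in\pi$}

By CFSG, $G$ is now of Lie type in some characteristic $p$. Suppose that $p\in\pi$, and use the notation of Subsection~\ref{lie}. Each $K\in\m_\X(G)$ contains a Sylow $p$-subgroup of $G$, so $N_G(O^{p'}(K))$ is parabolic by Lemma~\ref{parabolic}(1). We call its type the {\it type} of $K$. It is a proper subset of $I$, since $K\ne G$.

\step{vi}{If $p\in\pi$, then each $P_i$ has a solvable $\pi$-subgroup $A_i$ lying in no conjugate of $B$.}

The index $|P_i:B|$ is one more than a power of $p$. So for odd $p$ we may take a Sylow $2$-subgroup of $P_i$.

Let $p=2$ and $H\ge U$. By $(ii)$, $H\not\le B$, so the type of $H$ contains some $j$, and $|I|\ge2$. Let $L_i\le O^{2'}(P_i)$ be generated by the $i$th simple root subgroup and its opposite. Unless $G={}^2F_4(q)$, each $L_i$ is a central quotient of some $\SL_2(2^a)$ or $\SU_3(2^a)$, and contains $A_i\cong\Dih_6$. If $G={}^2F_4(q)$, then $q>2$, the groups $L_i$ are $\SL_2(q)$ and ${}^2B_2(q)$, and each contains $A_i\cong\Dih_{2(q-1)}$. In both cases $A_i\cong A_j\le L_j\le H$, so $A_i$ is a $\pi$-group. Unlike $B$, it has no normal Sylow $2$-subgroup. This proves $(vi)$.

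\step{vii}{$p\notin\pi$.}

Otherwise, given $i\in I$, choose $K\in\m_\X(G)$ containing $O_p(P_i)A_i$. By Lemma~\ref{parabolic}(2), after conjugation in $P_i$ we may assume that $U\le K$. If $J$ is the type of $K$, then $A_i\le P_J\cap P_i$. This intersection is therefore not $B$, so $i\in J$. Thus the types of the members of $\m_\X(G)$ cover $I$. In particular, more than one type occurs.

These types form one orbit of $\Aut(G)$, so their number divides $|\m_\X(G)|$ and is odd. The group induced by $\Aut(G)$ on $I$ has order at most $2$ unless $G=D_4(q)$. Hence $G=D_4(q)$. The type of $H$ is nonempty, so $q+1$ divides $|H|$. It also divides $|G:H|$, because the maximal parabolic subgroups of $D_4(q)$ have index
\[
(q+1)(q^2+1)(q^3+1)\quad\text{or}\quad(q^2+1)^2(q^6-1)/(q-1).
\]
This is impossible for a Hall subgroup.

\subsection{Groups of Lie type of characteristic $p\notin\pi$}

By $(ii)$, $(vii)$ and Lemma~\ref{hall}(3), we have $2,3\in\pi$. So $p\ge5$, and $H$ is a $p'$-group. Write $G=O^{p'}(\bG^F)$, with $\bG$, $F$ and $\bT$ as in Lemma~\ref{torus}. Take a Sylow $2$-subgroup $\widehat S$ of $\bG^F$ that normalizes $\bT$; it contains $O_2(\bT^F)$. By $(iii)$, we may choose $H$ so that $\widehat S$ normalizes it. Put $S=\widehat S\cap G$. Then $HS\in\X$, so $S$ is a Sylow $2$-subgroup of $H$. From $(i)$ and Sylow's theorem in $H$ we get

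\step{viii}{For each solvable $\{2,3\}$-subgroup $A$ of $G$ there is $a\in\Aut(G)$ such that $A^a\le H$ and $A^a\cap S$ is a Sylow $2$-subgroup of $A^a$.}

If $G=\PSL_2(q)$, then $H$ contains $\Sym_3$, and $\widehat S$ has a cyclic subgroup of order $(q-\eps)_2$. Lemma~\ref{dickson}(2) gives $3\mid q-\eps$. By $(viii)$, $H$ then contains both $\Alt_4$ and $\Dih_{12}$, contrary to Lemma~\ref{dickson}(3). So $\bG$ has rank at least $2$. We now carry out the same argument inside the fundamental subgroups.

Let $\Omega$ be the set of $F$-stable fundamental subgroups of $\bG$. It is nonempty, as it contains $\bK_\alpha$ for the highest root $\alpha$. For $\bK\in\Omega$ we have $\SL_2(q)\cong\bK^F\le G$. Denote by $Y_{\bK}$ the image of $H\cap\bK$ in $\bK^F/Z(\bK^F)\cong\PSL_2(q)$. Every automorphism of $G$ extends to a product of inner, field and graph automorphisms of $\bG$ that commutes with $F$ \cite[\S2.5]{GLS}. As $p\ge5$, the extension preserves root lengths and so permutes $\Omega$. We denote it by the same letter.

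\step{ix}{$3$ divides $q-\eps$.}

The preimage of $\Sym_3$ in $\SL_2(q)$ has cyclic Sylow $2$-subgroups of order $4$. Applying $(viii)$ to such a subgroup of a member of $\Omega$, we find $\bK\in\Omega$ such that $Y_{\bK}$ contains $\Sym_3$ and $S\cap\bK$ has an element of order $4$. By Lemma~\ref{rigid}, $\bK=\bK_\alpha$ for a root $\alpha$ of $\bT$. The kernel of the action of $\bT$ on $\bK$ is $\ker\alpha$. So, by Lemma~\ref{torus}(2), $O_2(\bT^F)$ induces on $\bK^F$ a cyclic subgroup of $\PGL_2(q)$ of order $(q-\eps)_2$. This subgroup normalizes $Y_{\bK}$, because $O_2(\bT^F)$ normalizes $H$. Lemma~\ref{dickson}(2) now gives $(ix)$.

\step{x}{The set $\Delta=\{\bK\in\Omega\mid S\cap\bK\text{ is nonabelian}\}$ is finite and nonempty, and distinct members of $\Delta$ commute elementwise.}

Since $\SL_2(q)$ contains $Q_8$, Sylow's theorem shows that $\Delta\ne\varnothing$. A nonabelian $2$-group has an element of order $4$, so by Lemma~\ref{rigid} each member of $\Delta$ is $\bK_\alpha$ for a long root $\alpha$ of $\bT$. As $S\cap\bK_\alpha\not\le\bT$, the image of $S$ in the Weyl group contains the reflection $s_\alpha$. Hence $s_\alpha s_\beta$ is a $2$-element for distinct $\bK_\alpha,\bK_\beta\in\Delta$. For long roots $\alpha\ne\pm\beta$, this product has order $3$ unless $\alpha\perp\beta$. Now \eqref{long} gives $(x)$.

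\step{xi}{For every $\bK\in\Delta$, the group $Y_{\bK}$ contains both $\Alt_4$ and $\Dih_{12}$.}

Let $E$ be either of these two groups. By $(ix)$ and Lemma~\ref{dickson}(1), $E$ embeds in $\PSL_2(q)$. For each $\bK\in\Delta$, let $R_{\bK}\le\bK^F$ be the preimage of a copy of $E$. It has order $24$, and its Sylow $2$-subgroups are isomorphic to $Q_8$. By $(x)$,
\[
A=\prod_{\bK\in\Delta}R_{\bK}
\]
is a solvable $\{2,3\}$-group in which every $R_{\bK}$ is normal. Choose $a$ as in $(viii)$. Then $S\cap R_{\bK}^a$ is a Sylow $2$-subgroup of $R_{\bK}^a$, so $\bK^a\in\Delta$. Since $\Delta$ is finite, $a$ permutes $\Delta$. As $R_{\bK}^a\le H\cap\bK^a$, it follows that $Y_{\bK}$ contains a copy of $E$ for {\it every} $\bK\in\Delta$.

Statement $(xi)$ contradicts Lemma~\ref{dickson}(3), and Theorem~\ref{T3} is proved. \qed

\section{Proofs of the corollaries and of Theorems~\ref{T1} and~\ref{T2}}

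\subsection{Proofs of Corollary~\ref{C1} and Theorem~\ref{T2}}

Consider the following property of a group:
\begin{itemize}
\item[$(*)$] all its $\pi$-subgroups belong to $\X$.
\end{itemize}
For a group with $(*)$, the properties $\D_\X$ and $\D_\pi$ coincide. If all composition factors of $G$ have $(*)$, then so does $G$: intersect a $\pi$-subgroup with a composition series and use the closure of $\X$ under extensions.

Let $G\in\D_\X$. Its abelian composition factors clearly have $(*)$, and its nonabelian ones have $(*)$ by Lemma~\ref{factors} and Theorem~\ref{T3}. Hence $G$ has $(*)$, and Corollary~\ref{C1} follows.

Now let $G$ be simple. If $G\in\D_\X$ and $G\notin\X$, then by Corollary~\ref{C1} $G$ belongs to $\D_\pi$ and is not a $\pi$-group. Conversely, every $\X$-group belongs to $\D_\X$. Finally, suppose that $G\in\D_\pi$ is not a $\pi$-group. Then all its $\pi$-subgroups are solvable: for nonabelian $G$, apply Lemma~\ref{factors} and Theorem~\ref{T3} to the class $\mathfrak G_\pi$. So $G$ has $(*)$, and $G\in\D_\X$. This proves Theorem~\ref{T2}. \qed

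\subsection{Proofs of Corollary~\ref{C2} and Theorem~\ref{T1}}\label{last}

Suppose that $G$ belongs to $\D_\X$, or that all its composition factors do. In either case, as we have just seen, $G$ and all its composition factors have $(*)$. So we may replace $\D_\X$ by $\D_\pi$, and Corollary~\ref{C2} follows from Lemma~\ref{Dext}. It remains to prove Theorem~\ref{T1}.

\smallskip
$(i)\Rightarrow(ii)$. We have $\kk_\X(A)=\kk_\X(A/A)=1$.

\smallskip
$(ii)\Rightarrow(i)$. Let $N$ be a normal $\D_\X$-subgroup of $G$, and let $K/N\in\m_\X(G/N)$. Corollary~\ref{C2} gives $K\in\D_\X$. Thus the members $H$ of $\m_\X(K)$ are conjugate $\pi$-Hall subgroups of $K$, and each satisfies $HN=K$. By the maximality of $K/N$, any $\X$-subgroup of $G$ containing $H$ lies in $K$, and so equals $H$. Therefore
\[
\m_\X(K)=\{H\in\m_\X(G)\mid HN=K\}.
\]
Every member of $\m_\X(G)$ lies in some such $K$ and is $\X$-maximal there. Hence $H\mapsto HN/N$ is a $G$-equivariant map of $\m_\X(G)$ onto $\m_\X(G/N)$, and each fiber consists of conjugate subgroups. It follows that $\kk_\X(G)=\kk_\X(G/N)$.

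\smallskip
$(ii)\Leftrightarrow(iii)$. By Corollary~\ref{C2}, we may assume that $A$ is simple. If $A\in\X$, both statements hold. If $A$ is not a $\pi$-group, they are equivalent by Theorem~\ref{T2} and Lemma~\ref{Dcrit}. If $A$ is a $\pi$-group outside $\X$, then $(ii)$ fails by Theorem~\ref{T2}, and $(iii)$ fails by the last paragraph of the Appendix. \qed

\section*{Appendix}

Conditions I--VII form Revin's arithmetic criterion for the property $\D_\pi$ \cite{R2}, \cite[Appendix~2]{Surv}, with the conventions of \cite[Appendix]{GRV}. Condition~I says that $S\in\X$ or $|\pi\cap\pi(S)|\le1$. The others involve only $S$ and $\pi$. Their numerical details enter our proof solely through Lemma~\ref{Dcrit},\footnote{Printed copies of the list differ in a few details: compare Condition~V(5),(6) in the arXiv version of \cite{GRV} with Condition~III(e),(f) in \cite{Manz}. Our argument uses the list only as the criterion for $\D_\pi$ and does not depend on these details.} so we record only the setting of each condition. In III--VII, $S$ is a group of Lie type in characteristic $p$.

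\begin{center}
\begin{tabular}{l|l}
II & $S$ is sporadic, and $\pi\cap\pi(S)$ is a pair of odd primes\\
III & $p\in\pi$, and the Weyl group is a $\pi'$-group (so $2\notin\pi$)\\
IV, V & $2,p\notin\pi$\\
VI & $S$ is a Suzuki or Ree group, and $2\notin\pi$\\
VII & $2\in\pi$ and $3,p\notin\pi$
\end{tabular}
\end{center}

A simple $\pi$-group outside $\X$ satisfies none of the conditions. It is nonabelian, which rules out~I, and each of II--VII requires a prime divisor of its order to lie outside $\pi$.

\small
\begin{thebibliography}{99}

\bibitem{Asch1} M.~Aschbacher, A characterization of Chevalley groups over fields of odd order, Ann. of Math., 106 (1977), 353--468.

\bibitem{Asch2} M.~Aschbacher, On finite groups of Lie type and odd characteristic, J. Algebra, 66 (1980), 400--424.

\bibitem{CarW} R.\,W.~Carter, Conjugacy classes in the Weyl group, Compositio Math., 25 (1972), 1--59.

\bibitem{Car1} R.\,W.~Carter, Simple Groups of Lie Type, Wiley, 1972.

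\bibitem{Car2} R.\,W.~Carter, Finite Groups of Lie Type: Conjugacy Classes and Complex Characters, Wiley, 1985.

\bibitem{Atlas} J.\,H.~Conway, R.\,T.~Curtis, S.\,P.~Norton, R.\,A.~Parker, R.\,A.~Wilson, Atlas of Finite Groups, Clarendon Press, 1985.

\bibitem{EM} M.~Enguehard, J.~Michel, The Sylow subgroups of a finite reductive group, arXiv:1602.01424.

\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, The Classification of the Finite Simple Groups, Number~3, Amer. Math. Soc., 1998.

\bibitem{GR1} W.~Guo, D.\,O.~Revin, Maximal and submaximal $\X$-subgroups, Algebra and Logic, 57:1 (2018), 9--28.

\bibitem{GR2} W.~Guo, D.\,O.~Revin, Conjugacy of maximal and submaximal $\X$-subgroups, Algebra and Logic, 57:3 (2018), 169--181.

\bibitem{GR3} W.~Guo, D.\,O.~Revin, When is the search of relatively maximal subgroups reduced to quotient groups?, Izv. Math., 86:6 (2022), 1102--1122; arXiv:2110.15638.

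\bibitem{GRV} W.~Guo, D.\,O.~Revin, E.\,P.~Vdovin, The reduction theorem for relatively maximal subgroups, Bull. Math. Sci., 12:1 (2022), 2150001; arXiv:1808.10107.

\bibitem{Hall} P.~Hall, Theorems like Sylow's, Proc. London Math. Soc. (3), 6 (1956), 286--304.

\bibitem{Hup} B.~Huppert, Endliche Gruppen I, Springer, 1967.

\bibitem{Manz} N.\,Ch.~Manzaeva, On the heritability of the Hall property $\D_\pi$ by overgroups of $\pi$-Hall subgroups, arXiv:1504.03137.

\bibitem{R1} D.\,O.~Revin, The $D_\pi$-property in a class of finite groups, Algebra and Logic, 41:3 (2002), 187--206.

\bibitem{R2} D.\,O.~Revin, The $D_\pi$-property in finite simple groups, Algebra and Logic, 47:3 (2008), 210--227.

\bibitem{RV1} D.\,O.~Revin, E.\,P.~Vdovin, Hall subgroups of finite groups, Contemp. Math., 402 (2006), 229--263.

\bibitem{RV2} D.\,O.~Revin, E.\,P.~Vdovin, On the number of classes of conjugate Hall subgroups in finite simple groups, J. Algebra, 324 (2010), 3614--3652.

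\bibitem{Th} J.\,G.~Thompson, Hall subgroups of the symmetric groups, J. Combin. Theory, 1 (1966), 271--279.

\bibitem{Surv} E.\,P.~Vdovin, D.\,O.~Revin, Theorems of Sylow type, Russian Math. Surveys, 66:5 (2011), 829--870.

\bibitem{Wie} H.~Wielandt, Zusammengesetzte Gruppen endlicher Ordnung (T\"ubingen lectures, 1963/64), in: Mathematical Works, Vol.~1, de Gruyter, 1994, 607--655.

\end{thebibliography}
\end{document}
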